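\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Klog}{K^{\log}}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
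\DeclareMathOperator{\ini}{in}

\begin{document}

\title{K-stability of products with a non-uniruled factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the product of a K-stable polarized manifold with a non-uniruled cscK manifold is K-stable. The first factor is not assumed to be uniformly K-stable or to carry a canonical metric. If the second factor is of general type, then K-polystability is preserved as well. The main tool is a slope inequality for test configurations of a product, which holds for an arbitrary second factor.
\end{abstract}

\maketitle

\section{Introduction}

K-stability was introduced as the algebraic counterpart of the existence of a constant scalar curvature K\"ahler (cscK) metric. A product of cscK metrics is cscK, and so a basic question about the notion is: \emph{Is a product of K-stable polarized manifolds K-stable?} The difficulty is that a test configuration of $X\times Y$ need not have any product structure.

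For Fano varieties with the anticanonical polarization the answer is positive, by a theorem of Zhuang \cite{Zhu20}. It is also positive if both factors carry cscK metrics. However, the Yau--Tian--Donaldson correspondence produces such metrics only from \emph{uniform} K-stability \cite{Tru26}, and J.~Liu has proposed a K-polystable manifold that has none, see the discussion in \cite{TZ26}. Our first result allows one factor to be an arbitrary K-stable manifold.

\begin{theorem}\label{thm:stable}
Let $(X,L_X)$ and $(Y,L_Y)$ be polarized complex projective manifolds. Assume that $Y$ is not uniruled and that $c_1(L_Y)$ contains a cscK metric. Then $(X\times Y,L_X\boxtimes L_Y)$ is K-stable if and only if $(X,L_X)$ is K-stable.
\end{theorem}

For instance, $Y$ can be a curve of positive genus, a polarized manifold with $c_1(Y)=0$, or a canonically polarized manifold. We do not need $K_Y$ to be nef or proportional to $L_Y$, and neither polarization has to be large compared to the other. Our second result allows $X$ to have automorphisms.

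\begin{theorem}\label{thm:poly}
Let $(X,L_X)$ and $(Y,L_Y)$ be as in Theorem \ref{thm:stable}.
\begin{enumerate}
\item If $Y$ is of general type and $(X,L_X)$ is K-semistable, then every normal ample test configuration of $X\times Y$ with vanishing Donaldson--Futaki invariant is the product of $Y$ with a test configuration of $X$.
\item Assume that $Y$ is of general type or that $\Aut^0(X,L_X)$ is a torus. Then $(X\times Y,L_X\boxtimes L_Y)$ is K-polystable if and only if $(X,L_X)$ is K-polystable.
\end{enumerate}
\end{theorem}

Both theorems rest on an inequality in which nothing is required of $Y$. We write $S_X$ for the mean scalar curvature of $(X,L_X)$ and $M$ for the non-Archimedean Mabuchi functional. The remaining terms are explained in Section \ref{sec:tc}.

\begin{theorem}\label{thm:slope}
Let $(X,L_X)$ be a K-semistable polarized manifold, let $(Y,L_Y)$ be any polarized manifold, and let $d=\dim(X\times Y)$. Every configuration $(\cZ,\cL)$ of $(X\times Y,L_X\boxtimes L_Y)$ satisfies
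\[
(\Klog_{\cZ}-K_Y)\cdot\cL^d+\frac{S_X}{d+1}\,\cL^{d+1}\geq 0.
\]
If equality holds, then every component $E$ of $\cZ_0$ with $E\cdot\cL^d>0$ dominates $Y$, and the restriction $\cL_q$ of $\cL$ to the fiber over a general point $q\in Y$ satisfies $M(\cL_q)=0$.
\end{theorem}

We do not settle the product question in full. Our method does not cover two factors that both lack cscK metrics, nor a uniruled cscK factor.

\subsection{Ingredients in the proofs}

Up to normalization, the left-hand side in Theorem \ref{thm:slope} is a derivative of the volume in the direction of the relative canonical class over $Y$. We write the volume as an integral over an Okounkov body of $Y$. The integrand is approximated by volumes of test configurations of $X$, which we call slices. By finite generation of adjoint rings, adding a small multiple of the canonical class to a slice produces another test configuration, and the K-semistability of $X$ bounds its volume from below. We return to the product by extending adjoint sections with the help of the relative Bergman kernel. Near the origin of the Okounkov body the slices are uniformly close to the single test configuration $\cL_q$. This is why no uniformity is needed for $X$.

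It remains to control the contribution of $K_Y$. We perturb the cscK metric of $Y$ in Donaldson's lower bound for the Donaldson--Futaki invariant. This shows that if the invariant vanishes, then every pseudoeffective class on $Y$ contributes nonnegatively. The class $K_Y$ is pseudoeffective precisely when $Y$ is not uniruled.

\subsection{Related work}

Zhuang's theorem covers log Fano pairs. Variants are due to Zhou \cite{Zho20} and Fujita \cite{Fuj24}. These results concern stability thresholds, which do not characterize K-stability for a general polarization. Cutting a filtration of a tensor product by a flag in one factor is an idea from Zhuang's proof. When $Y$ is a curve, our slices are close to the Harder--Narasimhan pieces in Xiao's slope inequality \cite{Xia87}. The description of $M$ as a derivative of the volume is due to Li \cite{Li22} and Boucksom--Jonsson \cite{BJ23}. Deforming a test configuration in the canonical direction appears in the work of Li--Xu \cite{LX14} and, for non-Archimedean metrics, of Darvas--Zhang \cite{DZ26}. The concentration estimate in Section \ref{sec:csck} follows Berman \cite{Ber09}.

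\section{Background}

We write line bundles additively, allow $\Q$-divisors as polarizations, and omit pullbacks from the notation. For a polarized manifold $(X,L)$ of dimension $n$ we set $S_X=-nK_X\cdot L^{n-1}/L^n$. The section of $\cO_{\PP^1}(1)$ vanishing at $0$ is denoted by $t$.

\subsection{Test configurations}\label{sec:tc}

We follow \cite{BHJ17}.

\begin{defn}
A \emph{model} of $X$ is a projective manifold $\cX$ with a $\C^*$-equivariant birational morphism to $X\times\PP^1$, which is an isomorphism over $\PP^1\setminus\{0\}$, such that the fiber $\cX_0$ has simple normal crossing support. A \emph{configuration} of $(X,L)$ is a semiample $\Q$-divisor $\cL=L+D$ on a model, where $D$ is supported on $\cX_0$. Configurations are identified with their pullbacks to higher models, and they are compared on a common model.
\end{defn}

For a component $E$ of $\cX_0$, let $b_E=\ord_E(t)$, and write the log discrepancy of $E$ over $X\times\PP^1$ as $a_E+b_E$. Then $a_E\geq0$, and we set
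\[
\Klog_{\cX}=K_X+\sum_E a_EE\ \sim\ K_{\cX}+\cX_{0,\mathrm{red}}+\cX_\infty,
\qquad
M(\cL)=\frac1{L^n}\Big(\Klog_{\cX}\cdot\cL^n+\frac{S_X}{n+1}\cL^{n+1}\Big).
\]
On passing to a higher model, $\Klog$ increases by an effective exceptional divisor. The number $M(\cL)$ does not depend on the model and does not change if a multiple of $\cX_0$ is added to $\cL$.

The \emph{ample model} of a configuration is a normal ample test configuration. Up to a change of linearization, all normal ample test configurations arise in this way. The ample model is determined by the filtrations
\begin{equation}\label{eq:filtration}
F^\lambda H^0(X,kL)=\{s:\ \ord_E(s)+k\ord_E(D)\geq\lambda b_E\ \text{ for all }E\}
\end{equation}
for sufficiently divisible $k$. By normality, it suffices to impose the conditions with $E\cdot\cL^n>0$. If $D\geq0$, then $H^0(\cX,k\cL)\cong\bigoplus_{\lambda\geq0}F^\lambda$. If $\lambda_1,\dots,\lambda_{N_k}$ are the jumping numbers, the Donaldson--Futaki invariant of the ample model is given by
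\begin{equation}\label{eq:DF}
\frac1{kN_k}\sum_i\lambda_i=\frac{\cL^{n+1}}{(n+1)L^n}-\frac{\DF(\cL)}{2k}+O(k^{-2}).
\end{equation}

The pair $(X,L)$ is \emph{K-semistable} if $\DF\geq0$ for all normal ample test configurations. It is \emph{K-stable}, respectively \emph{K-polystable}, if in addition equality holds only for trivial, respectively product, test configurations. We have $M\leq\DF$, and a normalized base change of sufficiently divisible degree $j$ has Donaldson--Futaki invariant $jM$ \cite[Section 7]{BHJ17}. Hence K-semistability is equivalent to $M\geq0$. It also follows that if $(X,L)$ is K-stable, or K-polystable with $\Aut^0(X,L)$ a torus, then only countably many configurations have $M=0$.

\subsection{Volumes and Okounkov bodies}

Let $P$ be a nef and big $\Q$-divisor on a projective manifold of dimension $r$. For any divisor $G$ we have \cite[Theorem A]{BFJ09}
\begin{equation}\label{eq:BFJ}
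\vol(P+\eps G)=P^r+\eps\, r\,G\cdot P^{r-1}+o(\eps).
\end{equation}
If $G$ is effective and $\vol(P-G)=\vol(P)$, then $G=0$ \cite[Theorem A]{FKL16}.

An admissible flag defines a valuation $\nu$ with values in $\mathbb Z^r$. The Okounkov body $\Delta(N)$ of a big $\Q$-divisor $N$ is the closure of the set of points $\nu(s)/k$ with $0\neq s\in H^0(kN)$. It is convex of volume $\vol(N)/r!$, and these bodies are the fibers of a closed convex cone over the big cone \cite[Theorems A and B]{LM09}. The points $\nu(s)/k$ are closed under rational convex combinations. Therefore, every rational interior point of $\Delta(N)$ has this form, for all sufficiently divisible $k$.

\subsection{Bergman kernels and extension of sections}

We describe singular Hermitian metrics by their local weights.

\begin{theorem}[{\cite{BP08,BP10}, \cite[Section 4.2]{PT18}}]\label{thm:BP}
Let $W$ and $Y'$ be projective manifolds, let $e\geq1$ be an integer, and let $\varphi$ be a plurisubharmonic (psh) weight on a line bundle $P=P_1\boxtimes P_2$ over $W\times Y'$. Then
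\[
\psi(x,y)=\sup\Big\{\log|u(x)|^2:\ u\in H^0(W,eK_W+P_1),\ \int_W|u|^{2/e}\exp\big(-\varphi(\cdot,y)/e\big)\leq1\Big\}
\]
is a psh weight on $eK_W+P$, unless it is identically $-\infty$.
\end{theorem}

For a general fibration, the fiberwise formula holds over the locus where the fibers are smooth and all their sections extend locally. For a product this locus is all of $Y'$.

\begin{theorem}[Ohsawa--Takegoshi--Manivel, \cite{Dem00}]\label{thm:OT}
For $q'\in Y'$ there is a very ample line bundle $H$ on $W\times Y'$, with a smooth metric, that has the following property. If $G$ is a line bundle with a psh weight, then every $L^2$ section of $G+H$ over $W\times\{q'\}$ extends to an $L^2$ section over $W\times Y'$.
\end{theorem}

\subsection{Scalar curvature}

We write $S(\omega)$ for the scalar curvature of $\omega\in c_1(L)$, normalized to have mean $S_X$. All volume forms are normalized to have mass one.

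\begin{theorem}\label{thm:almost}
If $(X,L)$ is a K-semistable polarized manifold, then $\inf_{\omega\in c_1(L)}\|S(\omega)-S_X\|_{L^1(\omega^n)}=0$.
\end{theorem}

\begin{proof}
By work of Li \cite{Li22} and Trusiani \cite{Tru26}, the K-energy has nonnegative slope along every finite energy geodesic ray, see \cite[Corollary 2.3]{TZ26}. Fix a K\"ahler form $\omega_0\in c_1(L)$. By Chen--Cheng \cite[Theorem 1.2]{CC18}, the equation $S(\omega)-S_X=\delta(\tr_\omega\omega_0-n)$ then has a solution for every $\delta>0$. The right-hand side has $L^1$ norm at most $2n\delta$.
\end{proof}

\section{Set up and proofs of the stability results}

\subsection{The setup}\label{sec:setup}

Let $n=\dim X$, $m=\dim Y$, $d=n+m$, $Z=X\times Y$, and $L=L_X+L_Y$. Then $S_Z=S_X+S_Y$. We fix a configuration $\cL=L+D$ on a model $\cZ$ of $Z$. After adding a multiple of $\cZ_0$, there is an integer $C$ with
\[
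2\cZ_0\leq D\leq(C-1)\cZ_0.
\]
In particular, $\cL$ is big. We call a component of $\cZ_0$ \emph{dominant} if it dominates $Y$. Let $Y^\circ\subset Y$ be a dense open set over which $\cZ$ and all strata of $\cZ_0$ are smooth. For $q\in Y^\circ$ the fiber $\cX^q$ of $\cZ\to Y$ is a model of $X$. The divisor $\cL$ restricts to a configuration $\cL_q$ of $(X,L_X)$, and $\Klog_{\cZ}-K_Y$ restricts to $\Klog_{\cX^q}$.

For a divisor class $\theta$ on $Y$ we define
\[
J(\theta)=\theta\cdot\cL^d-\frac{m\,\theta\cdot L_Y^{m-1}}{L_Y^m}\cdot\frac{\cL^{d+1}}{d+1}.
\]
This is linear in $\theta$, and
\begin{equation}\label{eq:split}
(L^d)\,M(\cL)=\Big((\Klog_{\cZ}-K_Y)\cdot\cL^d+\frac{S_X}{d+1}\cL^{d+1}\Big)+J(K_Y).
\end{equation}

\begin{lem}\label{lem:descent}
Assume that every component $E$ of $\cZ_0$ with $E\cdot\cL^d>0$ is dominant. If there is a configuration $\cM$ of $(X,L_X)$ such that $\cL_q=\cM$ for a Zariski dense set of points $q$, then the ample model of $\cL$ is the product of $Y$ with the ample model of $\cM$.
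\end{lem}

\begin{proof}
We may assume that $\cM+L_Y$ is also defined on $\cZ$. Restricting to a fiber $\cX^q$ with $\cL_q=\cM$ shows that $\cL$ and $\cM+L_Y$ have the same coefficients along all dominant components. For both divisors, the components of positive degree are dominant. So their filtrations \eqref{eq:filtration} agree.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:stable} and \ref{thm:poly}}

Besides Theorem \ref{thm:slope}, we need two statements about $J$. They are proved in Sections \ref{sec:csck} and \ref{sec:constant}, respectively.

\begin{prop}\label{prop:J}
Assume that $(X,L_X)$ is K-semistable, that $Y$ is not uniruled, and that $c_1(L_Y)$ contains a cscK metric. Then $(Z,L)$ is K-semistable. If $\DF(\cL)=0$, then $J(\theta)\geq0$ for every pseudoeffective class $\theta$ on $Y$.
\end{prop}

\begin{prop}\label{prop:constant}
If $J(L_Y)=0$, then $\cL_q$ is the same configuration for all $q$ in a dense open subset of $Y$.
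\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:stable} and \ref{thm:poly}]
By \eqref{eq:DF}, multiplying a test configuration of $X$ with $Y$ preserves $\DF$. Since $Y$ is not uniruled, it has no non-trivial $\C^*$-action, and every $\C^*$-action on $Z$ comes from $X$. Hence the K-stability or K-polystability of $Z$ implies that of $X$.

Conversely, let $(X,L_X)$ be K-semistable. By Proposition \ref{prop:J}, so is $(Z,L)$. Assume $\DF(\cL)=0$. Then $M(\cL)=0$. The class $K_Y$ is pseudoeffective by \cite{BDPP13}. By Theorem \ref{thm:slope} and Proposition \ref{prop:J}, both terms on the right of \eqref{eq:split} are nonnegative, so both vanish. Thus all components of positive degree are dominant, $M(\cL_q)=0$ for general $q$, and $J(K_Y)=0$.

If $Y$ is of general type, then $K_Y-\eta L_Y$ is pseudoeffective for some $\eta>0$. We get $0=J(K_Y)\geq\eta J(L_Y)\geq0$. Proposition \ref{prop:constant} and Lemma \ref{lem:descent} give Theorem \ref{thm:poly}(i).

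If $X$ is K-stable, or K-polystable with $\Aut^0(X,L_X)$ a torus, then $\cL_q$ takes only countably many values for general $q$. A complex variety is not a countable union of proper closed subsets. So one value is taken on a Zariski dense set, and Lemma \ref{lem:descent} applies again.

In each case the ample model of $\cL$ is the product of $Y$ with a normal ample test configuration of $X$ that has $\DF=0$. This is trivial if $X$ is K-stable, and it is a product test configuration if $X$ is K-polystable.
\end{proof}

\section{The slope inequality in detail}

In this section $(Y,L_Y)$ is arbitrary. Choose an effective $\Q$-divisor $B$ on $Y$ such that $(Y,B)$ is klt and the support of $B$ contains the images of all non-dominant components of $\cZ_0$. We set
\[
B_0=\sum_{E\subset\cZ_0}\ord_E(B)\,E,\qquad R=\Klog_{\cZ}-K_Y-B_0.
\]
The support of $B_0$ is the union of the non-dominant components. For small rational $\eps\geq0$ let
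\[
\cN_\eps=\cL-\eps R=(L_X-\eps K_X)+L_Y+D_\eps.
\]
Here $L_X-\eps K_X$ is ample and $\cZ_0\leq D_\eps\leq C\cZ_0$.

\subsection{Slices}

Let $W=X\times\PP^1$, with fiber $W_0$ over $0$. Fix $q\in Y^\circ$ and an admissible flag $Y\supset Y_1\supset\dots\supset Y_m=\{q\}$ such that $Y_1\equiv aL_Y$ for some $a>0$. Let $\nu_Y$ be its valuation and $\Delta\subset\R^m$ the Okounkov body of $L_Y$. Note that $0\in\Delta$. Fix also a flag on $W$ at a point outside $W_0$, with valuation $\nu_W$.

The subvarieties $W\times Y_i$, followed by the flag on $W\times\{q\}$, define a flag on $\cZ$. Its valuation is $\nu(s)=(\nu_Y(s),\nu_W(\ini s))$. Here we expand $s$ at $q$ in coordinates adapted to the flag, $\nu_Y(s)$ is the lexicographically smallest exponent that occurs, and $\ini s$ is the corresponding coefficient.

The body $\Delta(\cN_\eps)$ projects onto $\Delta$. Let $f_\eps(y)$ be $(n+1)!$ times the volume of its fiber over $y$. The function $f_\eps^{1/(n+1)}$ is concave, so $f_\eps$ is positive and locally Lipschitz on the interior of $\Delta$. We have
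\begin{equation}\label{eq:fubini}
\vol(\cN_\eps)=\frac{(d+1)!}{(n+1)!}\int_\Delta f_\eps(y)\,dy.
\end{equation}

\begin{defn}
Let $y$ be a rational interior point of $\Delta$ and let $k$ be sufficiently divisible. Set
\[
V=\{\ini s:\ s\in H^0(\cZ,k\cN_\eps),\ \nu_Y(s)=ky\}\cup\{0\}.
\]
This is a $\C^*$-stable space of rational sections of $k(L_X-\eps K_X)$ on $W$ with poles only along $W_0$. It contains $H^0(W,k(L_X-\eps K_X+W_0))$. On a suitable model $\cX$ it therefore generates $\cO(k\cQ)$, where $\cQ$ is a big configuration of $(X,L_X-\eps K_X)$. We call $\cQ$ the $k$-th \emph{slice} of $\cN_\eps$ at $y$.
\end{defn}

\begin{lem}\label{lem:slice}
For every $\eta>0$ we have $\cQ^{n+1}\geq f_\eps(y)-\eta$ if $k$ is sufficiently divisible.
\end{lem}

\begin{proof}
Take a rational polytope in the relative interior of the fiber over $y$. Its vertices are rational interior points of $\Delta(\cN_\eps)$, so they have the form $\nu(s)/k$. The polytope is then contained in $\{y\}\times\Delta(\cQ)$.
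\end{proof}

The proof of the next lemma is postponed to Section \ref{sec:extension}.

\begin{lem}\label{lem:extension}
If $\eps>0$, then every slice $\cQ$ of $\cN_\eps$ at $y$ satisfies $\vol(\cQ+\eps\Klog_{\cX})\leq f_0(y)$.
\end{lem}

\begin{lem}\label{lem:adjoint}
Let $\eps>0$ and let $\cQ$ be a slice of $\cN_\eps$. On a sufficiently high model $\cX$, the normalized moving part of any sufficiently divisible multiple of $\cQ+\eps\Klog_{\cX}$ is one fixed configuration $\cP$ of $(X,L_X)$. It satisfies $\cP^{n+1}=\vol(\cQ+\eps\Klog_{\cX})$ and
\[
\cQ^{n+1}\leq\cP^{n+1}\exp\Big(\eps S_X-\eps\,\frac{(n+1)L_X^n}{\cP^{n+1}}\,M(\cP)\Big).
\]
\end{lem}

\begin{proof}
For small rational $\gamma>0$ we have
\[
\Klog_{\cX}+\eps^{-1}\cQ\ \sim_{\Q}\ K_{\cX}+(\cX_{0,\mathrm{red}}-\gamma\cX_0)+\big((1+\gamma)\cX_\infty+\eps^{-1}\cQ\big).
\]
The last term is semiample, so this is the log canonical class of a klt pair. By \cite[Corollary 1.1.2]{BCHM10} its section ring is finitely generated. The ring does not change on higher models. The divisor $\cQ+\eps\Klog_{\cX}$ is the sum of $L_X$ and an effective divisor supported on $\cX_0$, so its stable base locus lies in $\cX_0$. An equivariant resolution of the base ideal of a suitable multiple gives $\cP$.

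Write $\cQ+\eps\Klog_{\cX}=\cP+G$ with $G\geq0$. The function $\vol(\cP+\tau G)$ is constant for $0\leq\tau\leq1$, and so $G\cdot\cP^n=0$ by \eqref{eq:BFJ}. The Khovanskii--Teissier inequality now yields
\[
\Big(\frac{\cQ^{n+1}}{\cP^{n+1}}\Big)^{\frac1{n+1}}\leq\frac{\cQ\cdot\cP^n}{\cP^{n+1}}=1-\eps\,\frac{\Klog_{\cX}\cdot\cP^n}{\cP^{n+1}}=1+\frac{\eps S_X}{n+1}-\eps\,\frac{L_X^n}{\cP^{n+1}}M(\cP).
\]
We conclude with $1+x\leq\exp x$.
\end{proof}

\subsection{Slices near the origin}

\begin{lem}\label{lem:taylor}
Let $q'\in Y^\circ$, and fix local coordinates and a trivialization of $L_Y$ at $q'$. There is a constant $c$ with the following property. If $s\in H^0(\cZ,k\cN_\eps)$, then the Taylor coefficients of $s$ at $q'$ of order at most $l$ are sections of $(k\cN_\eps+cl\cZ_0)|_{\cX^{q'}}$.
\end{lem}

\begin{proof}
Let $\partial_1,\dots,\partial_m$ be the coordinate vector fields, and regard $t$ as a local coordinate at $0$. For a large integer $c$, the fields $t^c\partial_i$ are regular on $\cZ$ near $\cX^{q'}\cap\cZ_0$ and tangent to all components of $\cZ_0$. Hence they preserve $\cO(kD_\eps)$. They also commute with $t$.
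\end{proof}

\begin{lem}\label{lem:origin}
There is a constant $c'$ such that the following holds for every rational $0<\eta<1$ and all sufficiently small rational $\eps>0$. If $y$ is a rational interior point of $\eta\Delta$ and $k$ is sufficiently divisible, then the configuration $\cP$ of Lemma \ref{lem:adjoint} satisfies
\[
\cP^{n+1}\geq\cL_q^{n+1}-c'\eta,\qquad M(\cP)\geq M(\cL_q)-c'\eta.
\]
\end{lem}

\begin{proof}
We work on a model $\cX$ that dominates $\cX^q$, and first show
\begin{equation}\label{eq:sandwich}
-c_1\eta\,\cX_0\leq\cP-\cL_q\leq c_1\eta\,\cX_0
\end{equation}
for a constant $c_1$. For small $\eps$ the class $\eta L_X-\eps K_X$ is ample, and
\[
\cN_\eps\geq(1-\eta)\cL+(\eta L_X-\eps K_X)+\eta L_Y.
\]
There is $b\in H^0(Y,k\eta L_Y)$ with $\nu_Y(b)=ky$. Multiply $b$ by sections of $k(\eta L_X-\eps K_X)$ and by sections of $k(1-\eta)\cL$ that do not vanish identically on $\cX^q$. The initial terms of these products show that $\cQ\geq(1-\eta)\cL_q+\eta L_X-\eps K_X$. Hence $\cQ+\eps\Klog_{\cX}\geq(1-\eta)\cL_q+\eta L_X$. The right-hand side is semiample, so
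\[
\cP\geq(1-\eta)\cL_q+\eta L_X\geq\cL_q-C\eta\cX_0.
\]
On the other hand, Lemma \ref{lem:taylor} gives $\cQ\leq\cL_q-\eps\Klog_{\cX^q}+c|y|\cX_0$, where $|y|=\sum y_i=O(\eta)$. The divisor $\Klog_{\cX}-\Klog_{\cX^q}$ is effective and exceptional over $\cX^q$, so it contributes no sections. Thus $\cP\leq\cL_q+c|y|\cX_0$, and \eqref{eq:sandwich} follows.

Let $H$ be a nef class on $\cX^q$. As $\cP$ and $\cL_q$ are nef, \eqref{eq:sandwich} gives
\[
\big|H\cdot\cP^n-H\cdot\cL_q^n\big|=\Big|\sum_{i=0}^{n-1}(\cP-\cL_q)\cdot H\cdot\cP^i\cdot\cL_q^{n-1-i}\Big|\leq nc_1\eta\;H\cdot\cX_0\cdot L_X^{n-1}.
\]
In the same way $\cP^{n+1}-\cL_q^{n+1}=O(\eta)$. Writing $\Klog_{\cX^q}$ as a difference of nef classes, we obtain
\[
\Klog_{\cX}\cdot\cP^n\geq\Klog_{\cX^q}\cdot\cP^n\geq\Klog_{\cX^q}\cdot\cL_q^n-O(\eta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
Let
\[
I=R\cdot\cL^d+\frac{S_X}{d+1}\cL^{d+1}.
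\]
The expression in the theorem equals $I+B_0\cdot\cL^d$. The second summand is nonnegative, and it vanishes only if all non-dominant components have degree zero. So it suffices to show that $I\geq0$, and that $I>0$ if $M(\cL_q)>0$ for some $q\in Y^\circ$.

Since $X$ is K-semistable, we always have $M(\cP)\geq0$. Lemmas \ref{lem:slice}, \ref{lem:extension} and \ref{lem:adjoint} give
\[
f_\eps(y)\leq\exp(\eps S_X)f_0(y)
\]
at all rational interior points of $\Delta$, and hence on the whole interior.

If $M(\cL_q)>0$, fix $\eta$ with $c'\eta\leq M(\cL_q)/2$. For small $\eps$, Lemma \ref{lem:origin} gives $M(\cP)\geq M(\cL_q)/2$ over the interior of $\eta\Delta$. Moreover, $\cP^{n+1}\leq\sup f_0$. So on this open set the estimate improves to $f_\eps\leq\exp(\eps S_X-c_2\eps)f_0$, where $c_2>0$ does not depend on $\eps$.

Integrating and using \eqref{eq:fubini}, we get for all small rational $\eps>0$
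\[
\vol(\cL-\eps R)\leq\exp(\eps S_X)\big(\cL^{d+1}-c_3\eps\big),
\]
where $c_3\geq0$, and $c_3>0$ if $M(\cL_q)>0$. By \eqref{eq:BFJ} this implies $(d+1)I\geq c_3$.
\end{proof}

\subsection{Configurations that do not vary along \texorpdfstring{$Y$}{Y}}\label{sec:constant}

\begin{proof}[Proof of Proposition \ref{prop:constant}]
We first show that $f_0$ is constant on the interior of $\Delta$. For rational $\tau>0$, multiplication with sections on $Y$ gives
\[
\Delta(\cL+\tau L_Y)\supset\Delta(\cL)+\tau(\Delta\times\{0\}).
\]
Note that $(1+\tau)y=(y+\tau v)+\tau(y-v)$. So if $y-v\in\Delta$, then the fiber of $\Delta(\cL+\tau L_Y)$ over $(1+\tau)y$ contains the fiber of $\Delta(\cL)$ over $y+\tau v$.

Suppose that $f_0$ is not constant. Then there are a vector $v$ and a compact set $U$ of positive measure in the interior of $\Delta$ with $\partial_vf_0>0$ on $U$. Rescale $v$ so that $U-v\subset\Delta$. Using $v$ on $U$ and the zero vector elsewhere, we find
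\[
\frac{(\cL+\tau L_Y)^{d+1}}{(1+\tau)^m}\geq\cL^{d+1}+\frac{(d+1)!}{(n+1)!}\int_U\big(f_0(y+\tau v)-f_0(y)\big)\,dy.
\]
The derivative of the left-hand side at $\tau=0$ is $(d+1)J(L_Y)=0$, while that of the right-hand side is positive. This is a contradiction. By Lemmas \ref{lem:extension} and \ref{lem:origin}, the constant value of $f_0$ is at least $\cL_q^{n+1}$.

Now let $q',q''\in Y^\circ\setminus Y_1$. Since $Y_1\equiv aL_Y$, for every small rational $\eta>0$ there is a rational interior point $y\in\Delta$ with first coordinate $y_1=(1-\eta)/a$. A section $s$ of $k\cL$ with $\nu_Y(s)=ky$ lies in the tensor product of a space of sections on $W$ with
\[
U_k=H^0(Y,k(L_Y-y_1Y_1)),
\]
and $\ini s$ is the contraction of $s$ with a linear form on $U_k$. As $L_Y-y_1Y_1\equiv\eta L_Y$, every nonzero element of $U_k$ vanishes to order $O(\eta k)$ at $q'$. So every linear form on $U_k$ is a combination of Taylor coefficients at $q'$ of order $O(\eta k)$. The same holds at $q''$.

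Let $\cM$ be the coefficientwise minimum of $\cL_{q'}$ and $\cL_{q''}$ on a common model $\cX$. By Lemma \ref{lem:taylor}, the slices of $\cL$ at $y$ are bounded above by $\cM+O(\eta)\cX_0$. Applying Lemma \ref{lem:slice} and letting $\eta\to0$ gives
\[
\vol(\cM)\geq\cL_q^{n+1}=\cL_{q'}^{n+1}=\cL_{q''}^{n+1}.
\]
Since $\cL_{q'}$ and $\cL_{q''}$ are nef and big, this forces $\cL_{q'}=\cM=\cL_{q''}$.
\end{proof}

\section{The cscK factor}\label{sec:csck}

The goal of this section is to prove Proposition \ref{prop:J}. Let $\omega\in c_1(L)$ be the curvature of a positive Hermitian metric, with normalized volume form $\mu$. For sufficiently divisible $k$, choose an $L^2$-orthonormal basis $s_1,\dots,s_{N_k}$ of $H^0(Z,kL)$ that is adapted to the filtration \eqref{eq:filtration}, with jumping numbers $\lambda_i$. Define an operator $\Lambda$ by $\Lambda s_i=(\lambda_i/k)s_i$, so that $0\leq\Lambda\leq C$. For a smooth function $\chi$ on $Z$, let $T(\chi)$ be its Toeplitz operator and set
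\[
\ell_k(\chi)=\frac1{N_k}\tr\big(\Lambda T(\chi)\big)=\frac1{kN_k}\int_Z\chi\sum_i\lambda_i|s_i|^2\,d\mu.
\]
The following is the main step in \cite{Don05}.

\begin{lem}\label{lem:donaldson}
For fixed $\omega$ and $\chi$ we have, as $k\to\infty$,
\[
\DF(\cL)\geq-\ell_k\big(S(\omega)-S_Z\big)-O(k^{-1}),\qquad|\ell_k(\chi)|\leq(C+o(1))\|\chi\|_{L^1(\mu)}.
\]
\end{lem}

\begin{proof}
The Monge--Amp\`ere energy is convex along the path of weights $k^{-1}\log\sum\exp(\tau\lambda_i)|s_i|^2$. Its slope as $\tau\to\infty$ is $\cL^{d+1}/((d+1)L^d)$ by \cite{BHJ19}. Comparing with the slope at $\tau=0$ gives
\[
\frac{\cL^{d+1}}{(d+1)L^d}\geq\int_Z\frac{\sum\lambda_i|s_i|^2}{k\sum|s_i|^2}\,d\mu_k,
\]
where $\mu_k$ is the normalized Fubini--Study volume form. The Bergman kernel expansion \cite{Lu00,Zel98} says that
\[
\sum_i|s_i|^2=N_k\Big(1+\frac{S(\omega)-S_Z}{2k}+O(k^{-2})\Big)
\]
in $C^2$. In particular, $\mu_k=(1+O(k^{-2}))\mu$. The first inequality now follows from \eqref{eq:DF}, and the second from $0\leq\lambda_i\leq Ck$.
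\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:J}]
Let $\omega_Y\in c_1(L_Y)$ be the cscK metric. Apply Lemma \ref{lem:donaldson} to $\omega_X+\omega_Y$, where $\omega_X$ runs through the metrics of Theorem \ref{thm:almost}. This gives $\DF(\cL)\geq0$, so $(Z,L)$ is K-semistable.

From now on assume $\DF(\cL)=0$. By continuity, it is enough to prove $J(\Theta)\geq0$ for an effective divisor $\Theta$ on $Y$. Let $\Theta'$ be the strict transform of $W\times\Theta$ on $\cZ$. We claim that
\begin{equation}\label{eq:claim}
\vol(\cL-\tau\Theta')\leq\cL^{d+1}\,\frac{(L_Y-\tau\Theta)^m}{L_Y^m}
\end{equation}
for every rational $\tau>0$ such that $L_Y-\tau\Theta$ is ample. Since $\Theta\cdot\cL^d\geq\Theta'\cdot\cL^d$, differentiating at $\tau=0$ with \eqref{eq:BFJ} then gives $J(\Theta)\geq0$. We prove \eqref{eq:claim} in three steps.

\emph{Step 1: A cutoff function.} Let $u$ be the largest $\omega_Y$-psh function with $u\leq0$ and $\omega_Y+dd^cu\geq\tau[\Theta]$. The set $\Omega=\{u=0\}$ is closed. By \cite{DT21}, the non-pluripolar Monge--Amp\`ere measure of $u$ agrees with $\omega_Y^m$ on $\Omega$. This measure is also the non-pluripolar self-product of a positive current in the class $L_Y-\tau\Theta$. Therefore
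\[
\int_\Omega\omega_Y^m\leq(L_Y-\tau\Theta)^m.
\]
Given $\eta>0$, we can thus choose a smooth function $\chi\colon Y\to[0,1]$ that equals $1$ near $\Omega$ and whose mean $\bar\chi$ with respect to $\omega_Y^m$ is at most $(L_Y-\tau\Theta)^m/L_Y^m+\eta$.

\emph{Step 2: Perturbing the metric.} Since $Y$ is not uniruled, it has no non-constant holomorphy potentials. The linearization of the scalar curvature at $\omega_Y$ is the Lichnerowicz operator up to sign, so it maps onto the smooth functions of mean zero. Hence there is a smooth function $g$ such that $\omega_\delta=\omega_Y+\delta\,dd^cg$ satisfies
\[
S(\omega_\delta)-S_Y=-\delta(\chi-\bar\chi)+O(\delta^2).
\]
For small $\delta>0$ choose $\omega_X$ with $\|S(\omega_X)-S_X\|_{L^1}\leq\delta^2$, and take $\omega=\omega_X+\omega_\delta$. Lemma \ref{lem:donaldson} and $\DF(\cL)=0$ imply
\begin{equation}\label{eq:upper}
\limsup_{k\to\infty}\ell_k(\chi)\leq\bar\chi\,\frac{\cL^{d+1}}{(d+1)L^d}+O(\delta).
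\end{equation}

\emph{Step 3: Sections vanishing along $\Theta$.} Let $\Pi$ be the orthogonal projection onto
\[
A_k=H^0(X,kL_X)\otimes H^0(Y,k(L_Y-\tau\Theta))\subset H^0(Z,kL).
\]
A unit vector $b$ in the second factor, viewed as a section of $kL_Y$, satisfies $|b|^2\leq C_\delta k^m$ for the metric with curvature $\omega_\delta$. The maximality of $u$ improves this to
\[
|b|^2\leq C_\delta k^m\exp\big(k(u+2\delta\|g\|_\infty)\big).
\]
On the support of $1-\chi$ the function $u$ is bounded above by a negative constant. So for small $\delta$ the right-hand side decays exponentially there.

Write $T=T(\chi)$ and $U=(1-T)\Pi$. Since $0\leq T\leq1$, we obtain $\tr(U^*U)\leq\tr(\Pi(1-T)\Pi)=o(N_k)$. Therefore
\[
T-\Pi-(1-\Pi)T(1-\Pi)=\Pi U-U-U^*
\]
has trace norm $o(N_k)$. As $0\leq\Lambda\leq C$, it follows that $\tr(\Lambda T)\geq\tr(\Lambda\Pi)-o(N_k)$.

A unit vector $s\in F^\lambda$ satisfies $\langle\Lambda s,s\rangle\geq\lambda/k$. Computing the trace in an orthonormal basis of $A_k$ adapted to the induced filtration, we find
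\[
k\tr(\Lambda\Pi)\geq\sum_{\lambda\geq1}\dim(F^\lambda\cap A_k)=h^0\big(\cZ,k(\cL-\tau\Theta')\big)-\dim A_k.
\]
Consequently,
\[
\liminf_{k\to\infty}\ell_k(\chi)\geq\frac{\vol(\cL-\tau\Theta')}{(d+1)L^d}.
\]
Combine this with \eqref{eq:upper}, and let first $\delta$ and then $\eta$ tend to zero. This proves \eqref{eq:claim}.
\end{proof}

\section{Remaining extension argument}\label{sec:extension}

\begin{proof}[Proof of Lemma \ref{lem:extension}]
Let $\cQ$ be the $k$-th slice, defined by the space $V$. Let $r$ be sufficiently divisible, so that in particular $r/k$ and $e=r\eps$ are integers. Take a nonzero section $u$ of $r(\cQ+\eps\Klog_{\cX})$. It is enough to show that
\begin{equation}\label{eq:point}
\big(y,\nu_W(u)/r\big)\in\Delta(\cL),
\end{equation}
because then the fiber of $\Delta(\cL)$ over $y$ contains $\Delta(\cQ+\eps\Klog_{\cX})$.

Set $G_\eps=C\cZ_0-D_\eps\geq0$. For every component $E$ of $\cZ_0$ we have
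\begin{equation}\label{eq:G}
\ord_E(G_0)=\ord_E(G_\eps)+\eps\big(\ord_E(B)-a_E\big).
\end{equation}
Multiplying by $t^{kC}$, we regard sections of $k\cN_\eps$ as holomorphic sections on $W\times Y$ whose pullbacks vanish along $kG_\eps$. In the same way, $V$ is a space of holomorphic sections of $k(L_X-\eps K_X+CW_0)$, and $u$ is a holomorphic section of $r(L_X+CW_0)$. If $\mathfrak b$ is the base ideal of $V$, then
\begin{equation}\label{eq:u}
\ord_E(u)\geq\frac rk\ord_E(\mathfrak b)-e\,a_E\qquad\text{for all components $E$ of }\cX_0.
\end{equation}

\emph{Step 1: The slice as a restriction.} Choose sections $s_1,\dots,s_h$ of $k\cN_\eps$ with $\nu_Y(s_i)=ky$ whose initial terms form a basis of $V$. Expand them in a basis of sections on $W$. The coefficients span a linear system in $|kL_Y|$. Let $Y'\to Y$ be a resolution of its base ideal, with fixed divisor $\Phi$, and let $q'\in Y'$ be the center of $\nu_Y$.

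The point $q'$ is closed, and the canonical section $s_\Phi$ satisfies $\nu_Y(s_\Phi)=ky$. The sections $s_i'=s_i/s_\Phi$ are holomorphic on $W\times Y'$. Up to a common nonzero scalar, their restrictions to $W\times\{q'\}$ are the $\ini s_i$.

\emph{Step 2: The Bergman weight.} Let $\varphi_{\mathrm{FS}}$ be the Fubini--Study weight on $\cO_{\PP^1}(1)$. Then
\[
\varphi=\frac rk\log\sum_i|s_i'|^2+e\log|t|^2+(e+1)\varphi_{\mathrm{FS}}
\]
is a psh weight on a line bundle $P$ over $W\times Y'$ with
\[
eK_W+P=rL+(rC+1)W_0-\frac rk\Phi.
\]
By \eqref{eq:u}, the pullback to $\cX$ of the measure $|tu|^{2/e}\exp(-\varphi(\cdot,q')/e)$ is locally bounded by a multiple of $\prod_E|z_E|^{2(b_E/e-1)}$ times Lebesgue measure, where $z_E$ is a local equation of $E$. It therefore has finite mass. Thus the weight $\psi$ of Theorem \ref{thm:BP} is psh, and
\begin{equation}\label{eq:lower}
\psi(\cdot,q')\geq\log|tu|^2-O(1).
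\end{equation}

Next, we show that $\int_W\exp((\psi-\varphi)/e)$ is bounded uniformly over $Y'$. On a given fiber, the sections in the definition of $\psi$ form a compact set. Choose a basis $u_1,\dots,u_j$ of its span that consists of elements of the set and has determinant of maximal absolute value. Every element of the set then has coordinates of absolute value at most one. Hence $\exp(\psi/e)\leq j^{2/e}\sum|u_i|^{2/e}$, and the integral is at most $j^{1+2/e}$. The number $j$ is bounded independently of the fiber.

Since $(Y,B)$ is klt, it follows that
\[
\int_{W\times Y}\exp\big((\psi-\varphi)/e\big)\,|s_B|^{-2}\,dV_Y<\infty,
\]
where $dV_Y$ is a smooth volume form on $Y$ and $|s_B|$ is a smooth norm of the equation of $B$.

Let $E$ be a component of $\cZ_0$. We write $\ord_E(\psi)$ for the generic Lelong number along $E$ on a common resolution of $\cZ$ and $W\times Y'$, normalized by $\ord_E(\log|z_E|^2)=1$. Near a very general point of $E$, the weight $\varphi$ equals $\ord_E(\varphi)\log|z_E|^2+O(1)$, and $\psi-\ord_E(\psi)\log|z_E|^2$ is psh with Lelong number zero. By Skoda's integrability theorem and H\"older's inequality, the finiteness of the integral forces
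\[
\frac{\ord_E(\psi)-\ord_E(\varphi)}e-\ord_E(B)+a_E+b_E\geq0.
\]
We also have $\ord_E(\varphi)+\frac rk\ord_E(\Phi)\geq r\ord_E(G_\eps)+e\,b_E$. Together with \eqref{eq:G} this gives
\begin{equation}\label{eq:lelong}
\ord_E(\psi)+\frac rk\ord_E(\Phi)\geq r\ord_E(G_0).
\end{equation}

\emph{Step 3: Sections.} Let $H$ be as in Theorem \ref{thm:OT}, and fix a nonzero section $v$ of $H$ over $W\times\{q'\}$. Let $l\geq1$. By \eqref{eq:lower}, the section $(tu)^lv$ extends to a section $\sigma_l$ of $l(eK_W+P)+H$ that is $L^2$ with respect to $l\psi$. In particular, $\ord_E(\sigma_l)\geq l\ord_E(\psi)-O(1)$ as $l\to\infty$.

Fix a line bundle $H_1$ on $W\times Y$ and a nonzero section $v_1$ of $H_1-H$ on $W\times Y'$. The product $\sigma_l\,s_\Phi^{lr/k}\,v_1$ descends to $W\times Y$. By \eqref{eq:lelong}, it defines a section of
\[
l(r\cL+\cZ_0)+H_2
\]
on $\cZ$, for a divisor $H_2$ that does not depend on $l$. Since $\sigma_l$ restricts to $(tu)^lv$ over the center of $\nu_Y$, the valuation of this section is $l(ry,\nu_W(u))+O(1)$.

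Divide by $lr$ and let $l\to\infty$. The cone of Okounkov bodies is closed, so $(y,\nu_W(u)/r)$ lies in $\Delta(\cL+r^{-1}\cZ_0)$. Replacing $u$ by its powers makes $r$ arbitrarily large without changing this point. This proves \eqref{eq:point}.
\end{proof}

\end{document}
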